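\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amsfonts}
\newcommand{\tc}{{\rm tc}}

\begin{document}

\title{Orientations Preserving Average Node-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how much node-connectivity a graph can keep when its edges are oriented.
For a graph or digraph $H$, let $\tc(H)$ be the sum, over all ordered node pairs $(u,v)$, of the maximum number of internally disjoint $uv$-paths.
In the {\sf Total Connectivity Orientation} problem the input is a graph $G$, and we seek an orientation $D$ with $\tc(D)$ maximum.
We give a polynomial time algorithm that returns an orientation with $\tc(D)\ge c\cdot\tc(G)$, for an absolute constant $c>0$.
Thus every graph has an orientation that keeps a constant fraction of its average connectivity.
This settles an open problem of Casablanca, Dankelmann, Goddard, Mol, and Oellermann [JOCO'22], and gives a constant approximation ratio for the problem.

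We also show that it is essential to average over all nodes.
If only the pairs inside a given terminal set are counted, then there are $n$-node graphs in which every orientation loses a factor of $\Omega(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

\subsection{Problems considered and our results}

Graphs in this paper are finite and simple, and $n$ denotes the number of nodes of the input graph.
For a graph or digraph $H$, let $\kappa_H(u,v)$ be the maximum number of internally disjoint paths from $u$ to $v$; an edge from $u$ to $v$ counts as one path.
The {\em total connectivity} of $H$ is
$$\tc(H)=\sum_{u\ne v}\kappa_H(u,v),$$
where the sum is over ordered pairs.
The {\em average connectivity} is $\bar\kappa(H)=\tc(H)/(n(n-1))$.
We write $\bar\kappa_{\max}(G)$ for the largest average connectivity of an orientation of $G$.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
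{\sf Total Connectivity Orientation}\\
{\em Instance:} A graph $G=(V,E)$.\\
{\em Objective:} Orient $G$ so that the resulting digraph $D$ maximizes $\tc(D)$.
\end{minipage}}
\end{center}

Clearly $\bar\kappa_{\max}(G)\le\bar\kappa(G)$.
Casablanca, Dankelmann, Goddard, Mol, and Oellermann \cite[Section~2]{CDGMO} asked whether there is a constant $c>0$ such that $\bar\kappa_{\max}(G)\ge c\,\bar\kappa(G)$ for every connected graph $G$.
Our main result is that there is.

\begin{theorem}\label{t:main}
Every graph $G$ has an orientation $D$, computable in polynomial time, with $\tc(D)\ge 10^{-12}\,\tc(G)$.
Hence $\bar\kappa_{\max}(G)\ge 10^{-12}\,\bar\kappa(G)$, and {\sf Total Connectivity Orientation} admits a constant approximation ratio.
\end{theorem}

We have not tried to optimize the constant.
To our knowledge, neither a constant lower bound on $\bar\kappa_{\max}/\bar\kappa$ nor a constant approximation ratio was known for general graphs.

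For edge-connectivity, bounds of this kind follow from a guarantee for each pair separately.
Our second result rules out that route for node-connectivity.
For $T\subseteq V$, let $\tc_T(H)$ be the sum of $\kappa_H(u,v)$ over the ordered pairs of distinct nodes of $T$.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
{\sf Subset Connectivity Orientation}\\
{\em Instance:} A graph $G=(V,E)$ and a set $T\subseteq V$ of terminals.\\
{\em Objective:} Orient $G$ so that the resulting digraph $D$ maximizes $\tc_T(D)$.
\end{minipage}}
\end{center}

\begin{theorem}\label{t:sub}
For infinitely many $n$ there is an instance of {\sf Subset Connectivity Orientation} on $n$ nodes, with $\kappa_G(u,v)=\Omega(\sqrt n)$ for all distinct $u,v\in T$, in which every orientation $D$ has
$\tc_T(D)=O\big(\tc_T(G)/\sqrt{\log n}\big)$.
\end{theorem}

Section~\ref{s:main} contains the proof of Theorem~\ref{t:main}, and Section~\ref{s:sub} that of Theorem~\ref{t:sub}.

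\subsection{Previous and related work}

Average connectivity was introduced by Beineke, Oellermann, and Pippert \cite{BOP}, and was extended to digraphs and orientations by Henning and Oellermann \cite{HeO}.
Optimal orientations of trees can be found in polynomial time \cite{HSY,HeO}.
Every tree has $\bar\kappa_{\max}>2/9$, and this is asymptotically tight \cite{HeO}.
The closest work to ours is \cite{CDGMO}, which treats several classes of sparse graphs.
It shows, for example, that $\bar\kappa_{\max}/\bar\kappa$ lies between $4/9$ and $5/8$ for minimally $2$-connected graphs, and that its infimum over $3$-connected cubic graphs is $1/3$.

The edge-connectivity version is much better understood.
Nash-Williams \cite{NW} proved that a single orientation can keep half of the edge-connectivity of every pair, rounded down.
This gives a constant fraction of the total in $2$-edge-connected graphs \cite{HeO,CDGMO}.
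H\"orsch \cite{Hor} showed that maximizing the total arc-connectivity is NP-hard and has a $2/3$-approximation algorithm.

For node-connectivity, most work concerns the minimum over all pairs.
Thomassen \cite{Tho} conjectured that every graph of large enough connectivity has a $k$-connected orientation.
Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi \cite{GJKV} proved that connectivity $320k^2$ suffices, and Bai, Bang-Jensen, and Yan \cite{BBY} lowered this to $(8+o(1))k^2$.
Belgi and Nutov \cite{BN} showed that $(2+\varepsilon)k$ suffices when $k\ge C_\varepsilon\log n$.
These results do not bound $\bar\kappa_{\max}/\bar\kappa$, since a graph of large average connectivity can have cut nodes, and many orders of magnitude of $\kappa_G(u,v)$ can contribute equally to $\tc(G)$.
From Jord\'an \cite{Jor} and \cite{GJKV} we take the idea of orienting two disjoint matroid bases in opposite ways.

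We use two known theorems.
The first concerns element-connectivity.
Let $T$ be an independent set of {\em terminals} in a graph $H$.
For $s,t\in T$, let $\lambda_H(s,t)$ be the least number of non-terminals whose removal separates $s$ from $t$.
By Menger's Theorem, this is also the maximum number of $st$-paths no two of which share a non-terminal.

\begin{theorem}[Chekuri and Korula \cite{CK}]\label{t:red}
Let $e$ be an edge of $H$ between two non-terminals.
Then at least one of the operations of deleting $e$ and contracting $e$ preserves $\lambda_H(s,t)$ for all $s,t\in T$ simultaneously.
\end{theorem}

The version for the minimum over all terminal pairs is due to Hind and Oellermann \cite{HiO}.
Kir\'aly and Lau \cite{KL} used it to orient element-connected graphs away from a root.

\begin{theorem}[Edmonds \cite{E65,E70}; see also \cite{Frank}]\label{t:mat}
Let $f$ be an integer-valued nondecreasing submodular function on the subsets of $A$ that is positive on nonempty sets.
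\begin{itemize}
\item[{\em (i)}] The sets $I$ with $|Y|\le f(Y)$ for all nonempty $Y\subseteq I$ are the independent sets of a matroid.
Its rank function is $r(Y)=\min\{|Y_0|+\sum_{i\ge1}f(Y_i)\}$, over all partitions $Y_0,Y_1,\dots$ of $Y$ in which only $Y_0$ may be empty.
\item[{\em (ii)}] If $|Y|\le 2r(Y)$ for all $Y\subseteq A$, then $A$ can be partitioned into two independent sets, in polynomial time given an oracle for $f$.
\end{itemize}
\end{theorem}

\section{Algorithm for {\sf Total Connectivity Orientation} (Theorem~\ref{t:main})}\label{s:main}

Total connectivity is additive over components, so we assume that $G=(V,E)$ is connected and $n\ge2$.

The plan is as follows.
We first show that a constant fraction of $\tc(G)$ either is easy to keep or comes from nodes in dense parts of $G$ (Section~\ref{ss:part}).
Every dense graph contains an oriented subgraph that tolerates many node deletions, which we call a body (Section~\ref{ss:body}).
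We link the bodies by a forest, oriented by an element-connectivity argument (Section~\ref{ss:elem}).
Because the links form a forest, they leave almost all edges of the dense parts available for bodies and for attaching further nodes to bodies (Section~\ref{ss:alg}).

For disjoint node sets $X,Y$, let $d_H(X,Y)$ be the number of edges of $H$ from $X$ to $Y$.
We use Menger's Theorem in the form
\begin{equation}\label{e:menger}
\kappa_H(u,v)=\min\{|S|+d_H(X,Y)\},
\end{equation}
where the minimum is over the partitions $(X,S,Y)$ of the nodes with $u\in X$, $v\in Y$, and $S$ possibly empty.

An orientation is {\em smooth} if the indegree and outdegree of every node differ by at most one.
A {\em pairing} of a graph divides the edges at each node into pairs, leaving at most one of them unpaired.
The pairs chain the edges into open and closed trails.
Directing each trail gives an orientation in which one edge of every pair enters its node and the other leaves it.
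Any orientation with this property is smooth.

The algorithm returns the best of three orientations.
Two of them are simple.

\begin{lemma}\label{l:easy}
In polynomial time we can find orientations $D_0,D_1$ of $G$ with $\tc(D_0)\ge\frac14\sum_v\deg(v)^2$ and $\tc(D_1)\ge n^2/9$.
\end{lemma}
\begin{proof}
Let $D_0$ be smooth.
The paths of length one or two from $u$ to $v$ are internally disjoint.
Hence $\tc(D_0)\ge |E|+\sum_v\lfloor\deg(v)^2/4\rfloor\ge\frac14\sum_v\deg(v)^2$.

For $D_1$ we orient a spanning tree around a centroid $z$, as in \cite{HSY,HeO}.
Split the branches at $z$ into two groups with $a,b\le 2n/3$ nodes.
Direct the first group towards $z$, the second away from $z$, and the other edges arbitrarily.
At least $(a+1)(b+1)-1\ge\frac n3(\frac{2n}3+1)-1\ge n^2/9$ ordered pairs are then joined by a path.
\qed
\end{proof}

\subsection{Nested partitions}\label{ss:part}

Call two distinct nodes {\em $k$-close} if they are adjacent in $G$ or satisfy $\kappa_G(u,v)\ge k$.
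The next proof uses a standard minimal-set argument, in the spirit of Mader \cite{Mad}.

\begin{lemma}\label{l:part}
Every nonempty $U\subseteq V$ can be partitioned in polynomial time into sets $P_1,\dots,P_m$ such that, for each $i$:
\begin{itemize}
\item[{\em (i)}] $\kappa_G(u,v)\ge k$ for all distinct $u,v\in P_i$;
\item[{\em (ii)}] at most $2k$ nodes of $P_{i+1}\cup\dots\cup P_m$ are $k$-close to a node of $P_i$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to find $P_1$ and then recurse on $U\setminus P_1$.
For $P\subseteq U$, let $Z(P)$ be the set of nodes in $U\setminus P$ that are $k$-close to a node of $P$.
We start with $P=U$ and maintain $|Z(P)|\le2k$.

Suppose that $u,v\in P$ have $\kappa_G(u,v)<k$, and let $(X,S,Y)$ attain (\ref{e:menger}).
By symmetry assume that $|Z(P)\cap X|\le k$.
Every pair $x\in X$, $y\in Y$ has $\kappa_G(x,y)<k$, so it is $k$-close only if it is an edge.
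Thus each node of $Z(P\cap X)$ lies in $Z(P)\cap X$, lies in $S$, or is the end in $Y$ of an edge from $X$.
This gives $|Z(P\cap X)|\le k+|S|+d_G(X,Y)<2k$.
We replace $P$ by its nonempty proper subset $P\cap X$ and repeat.
\qed
\end{proof}

A {\em scale} is a number in $\{1,8,8^2,\dots\}$.
Let ${\cal P}_1=\{V\}$, and obtain ${\cal P}_{8k}$ by applying Lemma~\ref{l:part} with parameter $8k$ to each part of ${\cal P}_k$.
Two nodes in the same part of ${\cal P}_k$ have connectivity at least $k$, so all parts are singletons once $k\ge n$.

The {\em level} of a pair of distinct nodes is the largest scale at which they share a part.
If a pair of level $k$ is $8k$-close, we say that it is {\em owned} by the node that lies in the earlier set of Lemma~\ref{l:part}.
Then
\begin{equation}\label{e:own}
\mbox{every node owns at most $16k$ pairs of level $k$.}
\end{equation}
Note that every edge has an owner.

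Let ${\cal P}^*_k$ consist of the parts of ${\cal P}_k$ with at least two nodes.
Here and below, sums over $k$ range over scales.
Put
$$M=\sum_k\sum_{P\in{\cal P}^*_k}k|P|^2 .$$

\begin{lemma}\label{l:M}
$\tc(G)\le 8M+5\sum_v\deg(v)^2$.
\end{lemma}
\begin{proof}
An ordered pair of level $k$ contributes at least $k$ to $M$.
So the pairs whose connectivity is less than eight times their level contribute at most $8M$ to $\tc(G)$.
Any other pair $\{u,v\}$, say of level $k$, has an owner $u$, and $8k\le\kappa_G(u,v)\le\deg(u)$.
By (\ref{e:own}), $u$ owns at most $\sum_{k:\,8k\le\deg(u)}16k\le\frac{16}7\deg(u)$ such pairs.
Each contributes at most $2\deg(u)$ to $\tc(G)$, and $32/7<5$.
\qed
\end{proof}

The next lemma says that we may discard a set of nodes at each scale, provided that it meets few edges.
Some scales may be lost entirely, but lower scales then make up for them.

\begin{lemma}\label{l:N}
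For each scale $k$, let $R_k\subseteq V$ be such that for every $P\in{\cal P}_k$, at most $k|P|/8$ edges of $G[P]$ have an end outside $R_k$.
Then $M\le130^2N$, where
$$N=\sum_k\sum_{P\in{\cal P}^*_k}k|R_k\cap P|^2 .$$
\end{lemma}
\begin{proof}
Let $s_k(u)$ be the size of the part of ${\cal P}^*_k$ containing $u$, or $0$ if there is none.
Then $M=\sum_k\sum_u k\,s_k(u)$.
Let $M'=\sum_k\sum_{u\in R_k}k\,s_k(u)$.

If $s_k(u)>0$ then $\deg(u)\ge k$.
Since $\sum_{j\le k}\lceil j/2\rceil\le k$ when $j$ ranges over scales, we can reserve $\lceil k/2\rceil$ edges at $u$ for each scale $k$ with $s_k(u)>0$, with disjoint sets for distinct scales.
Consider the triples $(u,k,e)$ in which $u\notin R_k$ and $e$ is reserved at $u$ for $k$.
The sum of $s_k(u)$ over these triples is at least $(M-M')/2$.

For such a triple, let $j$ be the minimum of $k$ and the level of $e$.
Both ends of $e$ lie in one part $Q\in{\cal P}^*_j$, and $|Q|\ge s_k(u)$.
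Charge $|Q|$ to $(e,j)$.
Each $(e,j)$ is charged at most twice, once from each end.
There are two kinds of charged pairs.
\begin{itemize}
\item
Some end of $e$ is outside $R_j$.
By assumption, the sum of $|Q|$ over these pairs is at most $M/8$.
\item
Both ends of $e$ are in $R_j$.
Then $j<k$, because $u\notin R_k$.
So $e$ has level $j$ and its owner is in $R_j$.
By (\ref{e:own}), the sum of $|Q|$ over these pairs is at most $16M'$.
\end{itemize}
Hence $M-M'\le4(M/8+16M')$, that is, $M\le130M'$.
Finally, $M'=\sum_k\sum_{P\in{\cal P}^*_k}k|P||R_k\cap P|\le\sqrt{MN}$ by the Cauchy--Schwarz inequality.
\qed
\end{proof}

\subsection{Bodies}\label{ss:body}

For an integer $q\ge8$, a {\em $q$-body} in a graph is an orientation $B$ of a nonempty subgraph with the following two properties.
\begin{itemize}
\item[(B1)] For every $S\subseteq V(B)$ with $|S|<q$, some strong component of $B-S$ has at least $|V(B)|-5|S|$ nodes.
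\item[(B2)] At least a quarter of the nodes of $B$ have outdegree at least $q$, and at least a quarter have indegree at least $q$.
\end{itemize}
By (B2), a $q$-body has more than $q$ nodes.

\begin{lemma}\label{l:body}
Every nonempty graph of minimum degree at least $32q$ contains a $q$-body, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
Put each node in a set $Q'$ independently with probability $1/4$.
Let $A'$ be the set of nodes outside $Q'$ that have at least $4q$ neighbors in $Q'$.
Among $32q$ fixed neighbors of a node, the number in $Q'$ has mean $8q$ and variance $6q$.
By Chebyshev's inequality, it is below $4q$ with probability at most $1/4$.
So each node is in $A'$ with probability at least $9/16$, and the expectation of $|A'|-2|Q'|$ is positive.
The method of conditional expectations gives an outcome with $|A'|>2|Q'|$.

For $Y\subseteq A'$, let $\Gamma(Y)$ be the set of neighbors of $Y$ in $Q'$, and let $f(Y)=|\Gamma(Y)|-2q$.
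This function is as in Theorem~\ref{t:mat}, and $f(Y)\ge2q$ for $Y\ne\emptyset$.
Let $A$ be an inclusion-minimal nonempty subset of $A'$ with $|A|\ge2f(A)$.
It exists because $A'$ qualifies, and it can be found by repeated submodular minimization.
For $a\in A$ we have $|A|-1<2f(A\setminus\{a\})\le2f(A)$.
So $|A|=2f(A)$, and $|Y|\le2f(Y)$ for all nonempty $Y\subseteq A$.
By Theorem~\ref{t:mat}, $A$ splits into two independent sets $A_1,A_2$.
Each has at most $f(A)$ nodes, and therefore exactly $f(A)$.
With $Q=\Gamma(A)$, we get for $i=1,2$ that
\begin{equation}\label{e:hall}
|A_i|=|Q|-2q,\qquad |\Gamma(Y)|\ge|Y|+2q\quad\mbox{for all }\emptyset\ne Y\subseteq A_i .
\end{equation}
By Hall's Theorem, after the removal of any $2q$ nodes from $Q$, the rest of $Q$ has a perfect matching with $A_i$.

Fix a set $Q_0\subseteq Q$ of $2q$ nodes, called {\em roots}, and match each $x\in Q\setminus Q_0$ to $a_x\in A_1$ and to $b_x\in A_2$.
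The body $B$ has node set $A\cup Q$ and contains all edges between $A$ and $Q$.
Direct the matching edges as $a_x\to x\to b_x$.
Direct all other edges from $Q$ to $A_1$ and from $A_2$ to $Q$.
The nodes of $A_1$ have indegree at least $4q-1$, and the nodes of $A_2$ have outdegree at least $4q-1$.
Since $|Q|\ge4q$, we have $|A_i|\ge|Q|/2$, and (B2) follows.

For (B1), let $|S|<q$.
The triples $\{a_x,x,b_x\}$ partition the non-roots.
Call a triple {\em intact} if it avoids $S$.
There are at least $2q$ triples, so some triple is intact.
We claim that if the triples of $x$ and $y$ are intact (possibly $x=y$), then $b_x$ reaches $a_y$ in $B-S$.

Let $Y$ be the set of nodes of $A_1\setminus S$ that reach $a_y$ in $B-S$.
Consider a non-root $z\in\Gamma(Y)$ with $z,a_z\notin S$.
Then $a_z\in Y$: either $a_z$ is the neighbor of $z$ in $Y$, or $z$ sends an arc to $Y$ and $a_z\to z$.
So every node of $\Gamma(Y)$ is a root outside $S$, lies in $S$, is matched to a node of $S\cap A_1$, or is matched to a node of $Y$.
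By (\ref{e:hall}), $\Gamma(Y)$ contains at least $2q-|S|>q$ roots outside $S$, and all of them reach $a_y$.
Symmetrically, $b_x$ reaches more than $q$ roots in $B-S$.
There are only $2q$ roots, so the claim follows.
Hence all intact triples lie in one strong component of $B-S$.

It remains to account for the roots.
Remove from $Q$ a set of $2q$ non-roots and apply Hall's Theorem again.
This matches the roots to distinct out-neighbors in $A_1$ and to distinct in-neighbors in $A_2$.
A root outside $S$ whose two partners lie in intact triples belongs to the same strong component.
Thus a root in $S$ excludes one node from the component, and a non-root in $S$ excludes at most its triple and two roots.
\qed
\end{proof}

\subsection{Orienting for element-connectivity}\label{ss:elem}

Throughout this subsection, $H$ is a graph with an independent set $T$ of terminals.
Call $H$ {\em reduced} if $H-T$ is a forest, no terminal has two edges to the same tree of this forest, and no non-terminal has degree $1$.
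To {\em split} a terminal means to replace it by pairwise non-adjacent new non-terminals, among which its edges are distributed.
The device used for part (ii) below also appears in the treatment of hypergraph splitting-off in \cite{CCK}.

\begin{lemma}\label{l:reduce}
The following can be done in polynomial time.
\begin{itemize}
\item[{\em (i)}] Find a reduced spanning subgraph $F$ of $H$ with $\lambda_F=\lambda_H$.
\item[{\em (ii)}] Split a given terminal without changing $\lambda_H$ between the other terminals.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Apply Theorem~\ref{t:red} until the non-terminals are independent, discarding parallel edges whenever they arise.
The contracted edges form a forest in $H$.
Let $F$ consist of these edges and the surviving ones.
A set of non-terminals that separates two terminals in $F$ maps to a separating set of no larger size in the contracted graph.
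Hence $\lambda_F=\lambda_H$.
Finally, repeatedly delete the edge at a non-terminal of degree $1$.

(ii) Replace the terminal by a clique of new non-terminals, one for each of its edges.
Paths that share no non-terminal use distinct edges at the terminal, so the values of $\lambda_H$ between the other terminals are unchanged.
Now apply Theorem~\ref{t:red} to edges between new nodes until none is left.
\qed
\end{proof}

For terminals $r,s,t$ we have $\lambda_H(s,t)\ge\min\{\lambda_H(s,r),\lambda_H(r,t)\}$.
So for each scale $q$, the relation $\lambda_H\ge q$ divides $T$ into {\em $q$-classes}.
A class always comes with its scale, even if the same set is a class at several scales.
The {\em children} of a $q$-class are the $8q$-classes contained in it.

Suppose that one child of every class has been {\em marked}, in an arbitrary way.
We will preserve the connectivity within marked classes.
For disjoint $X,Y\subseteq T$, let $\lambda(X,Y)$ be the least number of non-terminals whose removal leaves no path from $X$ to $Y$ in $H$.

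\begin{lemma}\label{l:order}
In polynomial time we can order $T$ so that every class is an interval, and every marked $q$-class $C$ satisfies $\lambda(C,L_C)\le q/4$, where $L_C$ is the set of terminals after $C$.
\end{lemma}
\begin{proof}
We order the classes from the lowest scale upwards, maintaining $\lambda(C,L_C)\le2q$ for every $q$-class $C$.
The $1$-classes lie in different components of $H$, so any order will do for them.

Let $C$ be a $q$-class that has been placed.
We list its children one at a time, with the marked child last.
The marked child has scale $8q$ and is followed by exactly $L_C$, so it satisfies the bound in the lemma.
Let $U$ be the union of $L_C$ and the children not yet listed, and suppose that an unmarked child remains.
Call $X$ {\em good} if it is a nonempty union of remaining unmarked children and $\lambda(X,U\setminus X)\le16q$.
It suffices to find a good set that is a single child, and to list it next.

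Any two children can be separated by a set $S$ of fewer than $8q$ non-terminals, and every child lies within one component of $H-S$.
Take such an $S$ for a remaining unmarked child and the marked child.
Let $K$ be the component of $H-S$ that contains the former.
Then $U\cap C\cap K$ is good, since $S$ together with a minimum set separating $C$ from $L_C$ separates it from the rest of $U$.

Now let $X$ be a good set containing two children, and let $Z$ separate $X$ from $U\setminus X$, with $|Z|\le16q$.
Take $S$ as above for these two children, and let $K$ be the component of $H-S$ containing one of them.
Then $S\cup(Z\cap K)$ separates $X\cap K$ from the rest of $U$, and $S\cup(Z\setminus K)$ separates $X\setminus K$ from the rest of $U$.
One of these two separators has at most $16q$ nodes.
This gives a smaller good set, and we repeat.
\qed
\end{proof}

\begin{lemma}\label{l:elem}
In polynomial time we can find an orientation $\vec H$ of $H$ with the following property.
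If $C$ is a marked $q$-class and $Z$ is a set of fewer than $q/4$ non-terminals, then $C$ lies in one strong component of $\vec H-Z$.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_p$ be the order of Lemma~\ref{l:order}.
Using Lemma~\ref{l:reduce}, let $H_1$ be a reduced subgraph of $H_0=H$, and for $1\le i<p$ obtain $H_{i+1}$ from $H_i$ by splitting $t_i$ and taking a reduced subgraph.
Then $H_i$ has terminals $t_i,\dots,t_p$, and the values of $\lambda$ between them are as in $H$.
Every edge of $H_i$ is an edge of $H$, so an orientation of $H$ induces one of $H_i$.

We first orient $H$ so that all these induced orientations are smooth.
Take any pairing of $H_p$.
The pairs of a pairing of $H_{i+1}$ are disjoint pairs of edges at the corresponding nodes of $H_i$, so they extend to a pairing of $H_i$.
Continuing backwards, we reach a pairing of $H$ that contains a pairing of every $H_i$.
Let $\vec H$ be obtained by directing its trails.

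Let $C$ and $Z$ be as in the lemma.
Marked classes are children, so $q\ge8$ and $q$ is even.
Let $t_i\in C$ be a terminal other than the last one of $C$.
Its degree in $H_i$ is at least $q$, so its outdegree there is at least $q/2$.
Each arc leaving $t_i$ enters a different tree of non-terminals of $H_i$.
Every non-isolated non-terminal of $H_i$ has degree at least $2$, and hence has a leaving arc.
So each arc leaving $t_i$ extends to a directed path that stays in its tree until it reaches a terminal.
This terminal is not $t_i$, which has only one edge to the tree.

In $\vec H$ these paths become at least $q/2$ directed walks from $t_i$ to later terminals, no two of which share a non-terminal of $H$.
By Lemma~\ref{l:order}, at most $q/4$ of them end outside $C$.
Fewer than $q/4$ of them meet $Z$.
Thus $t_i$ reaches a later terminal of $C$ in $\vec H-Z$.
By induction, every terminal of $C$ reaches the last one.
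The same argument with entering arcs shows that the last terminal reaches all the others.
\qed
\end{proof}

\subsection{The third orientation}\label{ss:alg}

From now on $q$ denotes a scale with $q\ge8$, and it is used with the partition ${\cal P}_{512q}$.
We construct a family ${\cal B}$ of node-disjoint bodies in $G$.
Each $B\in{\cal B}$ has a {\em parameter} $q_B$, is a $q_B$-body, and lies inside a part of ${\cal P}_{512q_B}$.

The family defines an auxiliary graph $G_{\cal B}$.
Start with $G$ and delete the edges of all bodies.
For each body $B$, add $q_B$ new nodes, called its {\em relays}, each adjacent to all nodes of $B$.
Also add a node $t_B$ adjacent to these relays.
The nodes $t_B$ are the terminals of $G_{\cal B}$.
We maintain the following invariant.
\begin{itemize}
\item[(I)] If distinct bodies $B,B'$ have parameters at least $q$ and lie in the same part of ${\cal P}_{512q}$, then $\lambda_{G_{\cal B}}(t_B,t_{B'})\ge q$.
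\end{itemize}

\paragraph{Choosing the bodies.}
Start with ${\cal B}=\emptyset$, and process the scales $q$ with $8\le q<n/512$ in decreasing order.
For each $P\in{\cal P}_{512q}$, let $W$ be the set of nodes of $P$ that are currently in no body.
As long as $G[W]$ has more than $33q|W|$ edges, do the following.

Compute a reduced subgraph $F$ of $G_{\cal B}$ by Lemma~\ref{l:reduce}(i).
Since $F[V]$ is a forest, $G[W]-E(F)$ has more than $32q|W|$ edges.
It therefore has a nonempty subgraph of minimum degree at least $32q$, and by Lemma~\ref{l:body} it contains a $q$-body.
Add this body to ${\cal B}$ with parameter $q$, and update $W$.

\begin{lemma}\label{l:inv}
Adding a body in this way preserves {\rm (I)}.
\end{lemma}
\begin{proof}
The new body $B$ uses no edge of $F$.
So $F$ is a subgraph of the new auxiliary graph, and (I) still holds for pairs of old bodies.

Let $B'$ be an old body in the same part of ${\cal P}_{512q'}$ as $B$, where $q'\le q$.
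Let $Z$ be a set of fewer than $q'$ non-terminals.
All bodies chosen so far have parameter at least $q$, so each has a relay and a node outside $Z$.
Take $u\in V(B)\setminus Z$ and $v\in V(B')\setminus Z$.
Since $\kappa_G(u,v)\ge512q'$, there is a $uv$-path in $G$ that avoids $Z$.
Replace each body edge on it by two edges through a relay outside $Z$, and join $u$ to $t_B$ and $v$ to $t_{B'}$ through such relays.
This shows that $Z$ does not separate $t_B$ from $t_{B'}$.
\qed
\end{proof}

Let ${\cal B}$ now be the final family, and fix a reduced subgraph $F$ of $G_{\cal B}$ with the same values of $\lambda$.
All classes below are classes of terminals in $F$.

\paragraph{Attaching other nodes.}
For $u\in V$, let $p(u)$ be the parameter of the body containing $u$, or $0$ if there is none.
Let $U_q(u)$ be the set of nodes $v$ with $p(v)\ge q$ that lie in the same part of ${\cal P}_{512q}$ as $u$.
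This set is the union of the node sets of some bodies, and $U_{8q}(u)\subseteq U_q(u)$.

Suppose that for some $q>p(u)$, the node $u$ has at least $2q$ edges to $U_q(u)$ that are not in $F$.
For the largest such $q$, choose $2q$ of these edges and call them the {\em fan} of $u$, with parameter $q$.
Direct $q$ of them away from $u$ and the other $q$ towards $u$.
Every edge $uv$ in the fan of $u$ has $p(u)<p(v)$.
Hence it belongs to no body and to no other fan.

A node $u$ is {\em served at $q$} if $p(u)\ge q$ or if $u$ has a fan of parameter at least $q$.
In this case $U_q(u)\ne\emptyset$.
By (I), the terminals of the bodies that make up $U_q(u)$ lie in a single $q$-class, and we {\em assign} $u$ to this class.
Let $w(C)$ be the number of nodes assigned to a $q$-class $C$.
A node assigned to a child of $C$ is also assigned to $C$, so the values of $w$ on the children sum to at most $w(C)$.

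\paragraph{Orienting the forest.}
For each $q$-class with $q\ge8$, mark a child with the largest value of $w$.
For each $1$-class, mark any child.
Let $\vec F$ be the orientation of $F$ given by Lemma~\ref{l:elem}.
The bodies, the fans, and $F[V]$ are pairwise edge-disjoint.
Let $D_2$ be an orientation of $G$ that agrees with the bodies, with the fans, and with $\vec F$ on $F[V]$.
All steps take polynomial time.

\subsection{Analysis}

Call a node $u$ assigned to a $q$-class a {\em source} of that class if it has at least $q$ out-neighbors in $U_q(u)$ in $D_2$.
Call it a {\em sink} if it has at least $q$ in-neighbors there.

\begin{lemma}\label{l:pair}
If $u$ is a source and $v\ne u$ is a sink of a marked $q$-class $C$, then $\kappa_{D_2}(u,v)\ge q/40$.
\end{lemma}
\begin{proof}
Otherwise (\ref{e:menger}) gives a partition $(X,S_0,Y)$ with $u\in X$, $v\in Y$, and $|S_0|+d_{D_2}(X,Y)<q/40$.
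Let $S$ consist of $S_0$ and both ends of every arc from $X$ to $Y$.
Then $|S|<q/20$, and $D_2-S$ has no path from $X\setminus S$ to $Y\setminus S$.
Moreover, all out-neighbors of $u$ lie in $X\cup S$, and all in-neighbors of $v$ lie in $Y\cup S$.

Call a body $B$ {\em broken} if $|S\cap V(B)|\ge q_B$.
For every unbroken body, fix a strong component of $B-S$ as in (B1), and call it the {\em core} of $B$.
Let $Z$ consist of $S$, the relays of all broken bodies, and the nodes of unbroken bodies that are outside their cores.
The bodies are node-disjoint, so $|Z|\le5|S|<q/4$.

Choose an out-neighbor $x\in U_q(u)\setminus Z$ of $u$ and an in-neighbor $y\in U_q(v)\setminus Z$ of $v$.
Then $x\in X\setminus S$ and $y\in Y\setminus S$.
The bodies $B$ and $B'$ containing $x$ and $y$ have parameters at least $q>|S|$.
So they are unbroken, and $x$ and $y$ lie in their cores.
Also $t_B,t_{B'}\in C$.

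By Lemma~\ref{l:elem}, $\vec F-Z$ has a path from $t_B$ to $t_{B'}$, which is trivial if $B=B'$.
This path uses relays and terminals of unbroken bodies only.
It enters or leaves the relays and terminal of a body only at nodes of that body outside $Z$, that is, at nodes of its core.
All its other arcs are arcs of $D_2-S$.
Since every core is strongly connected in $D_2-S$, we obtain a path from $x$ to $y$ in $D_2-S$, a contradiction.
\qed
\end{proof}

Define
$$N'=\sum_{q\ge8}\ \sum_{q\mbox{\scriptsize -classes }C}q\,w(C)^2 ,$$
and let $N''$ be the part of this sum that comes from marked classes with $q\ge64$.

\begin{lemma}\label{l:marked}
$N''\le1463\,\tc(D_2)$ and $N'\le16n^2+8N''$.
\end{lemma}
\begin{proof}
Let $C$ be a marked $q$-class with $w=w(C)>0$.
The nodes assigned to $C$ form one or more whole bodies of parameter at least $q$, together with nodes that have fans of parameter at least $q$.
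The latter are both sources and sinks.
By (B2), $C$ has at least $w/4$ sources and at least $w/4$ sinks, and $w\ge8$.
So Lemma~\ref{l:pair} applies to at least $\frac w4(\frac w4-1)\ge w^2/32$ ordered pairs.
A pair $(u,v)$ is counted at most once for each $q$, and the scales at which it is counted sum to at most $\frac87\cdot40\,\kappa_{D_2}(u,v)$.
Hence $N''\le32\cdot\frac{320}7\,\tc(D_2)\le1463\,\tc(D_2)$.

For the second bound, let $C$ be a $q$-class with $q\ge8$ and marked child $C^*$.
The children of $C$ contribute to $N'$ at most
$$8q\,w(C^*)\,w(C)\le\tfrac12\,q\,w(C)^2+4\cdot8q\,w(C^*)^2 .$$
The $8$-classes contribute at most $8n^2$.
Summing gives $N'\le8n^2+N'/2+4N''$.
\qed
\end{proof}

Let $R_k=V$ for $k\le512$, and for $q\ge8$ let $R_{512q}$ be the set of nodes served at $q$.

\begin{lemma}\label{l:served}
These sets satisfy the assumption of Lemma~\ref{l:N}, and $N\le585n^2+512N'$.
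\end{lemma}
\begin{proof}
For $k\le512$ the assumption is trivial.
Let $k=512q$ with $q\ge8$, let $P\in{\cal P}^*_k$, and put $W=\{u\in P:p(u)<q\}$.
All unserved nodes of $P$ lie in $W$.
An edge of $G[P]$ with an unserved end is of one of three types.
\begin{itemize}
\item Both ends are in $W$.
There are at most $33q|P|$ such edges, by the rule for choosing bodies.
\item It belongs to the forest $F[V]$.
There are fewer than $|P|$ such edges.
\item It is not in $F$, and it joins an unserved node $u$ to $P\setminus W=U_q(u)$.
Since $u$ has no fan of parameter at least $q$, there are fewer than $2q$ such edges at $u$.
\end{itemize}
The total is at most $36q|P|\le k|P|/8$.

The scales $k\le512$ contribute at most $(1+8+64+512)n^2$ to $N$.
For $k=512q$, all served nodes in one part of ${\cal P}_k$ are assigned to the same $q$-class.
So the remaining scales contribute at most $512N'$.
\qed
\end{proof}

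We now combine the estimates.
Let $\tau$ be the largest of $\tc(D_0)$, $\tc(D_1)$, and $\tc(D_2)$.
By Lemmas \ref{l:served}, \ref{l:marked}, and \ref{l:easy},
$$N\le8777n^2+4096N''\le(9\cdot8777+4096\cdot1463)\,\tau<6.1\cdot10^6\,\tau .$$
By Lemmas \ref{l:M}, \ref{l:N}, and \ref{l:easy},
$$\tc(G)\le8\cdot130^2N+20\tau<10^{12}\,\tau .$$
No orientation has total connectivity above $\tc(G)$, so this also bounds the approximation ratio, and Theorem~\ref{t:main} follows.

\section{Lower bound for {\sf Subset Connectivity Orientation} (Theorem~\ref{t:sub})}\label{s:sub}

It is known that an orientation of a tree may be able to connect only a small fraction of a prescribed list of pairs \cite{MBZS}.
To prove Theorem~\ref{t:sub}, we produce the same effect with all pairs of a terminal set.
We use many copies of a tree, so that paths passing through other terminals are negligible.

Fix $h\ge1$.
Let $F$ be the disjoint union of $8\cdot4^h$ complete binary trees of height $2h$.
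It has $L=8\cdot16^h$ leaves.
Number the leaves of each tree $0,\dots,4^h-1$ from left to right.
For each $j\in\{1,\dots,h\}$ and each residue $\rho$ modulo $4^j$, add $2^{h-j}$ terminals of {\em type $j$}, each adjacent to all leaves of $F$ whose number is congruent to $\rho$.
This defines $G$ and $T$.

There are $2^{h+j}$ terminals of type $j$.
So $|T|\le2\cdot4^h$, $|T|^3\le4^hL$, and $n=\Theta(16^h)$.
Every terminal has a neighbor in each tree, so any two terminals have connectivity at least $8\cdot4^h=\Omega(\sqrt n)$.

\begin{lemma}\label{l:low}
$\tc_T(G)\ge h\,4^hL/2$.
\end{lemma}
\begin{proof}
The forest $F$ has $L/4^j$ disjoint complete subtrees of height $2j$, and each contains a neighbor of every terminal of type $j$.
So the ordered pairs of type $j$ contribute at least $\frac12\,4^{h+j}\cdot L/4^j$.
Now sum over $j$.
\qed
\end{proof}

Fix an orientation $D$ of $G$.
For a node $x$ of $F$, let $A_x$ be the set of leaves below $x$ whose tree path to $x$ is directed towards $x$.
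Let $B_x$ be the set of those whose tree path is directed away from $x$.
If $x$ is a leaf, then $A_x=B_x=\{x\}$.

\begin{lemma}\label{l:tree}
$\sum_x\sqrt{|A_x||B_x|}\le L\sqrt{4h+2}$.
\end{lemma}
\begin{proof}
If $x$ is a root, or if the edge from its parent is directed towards $x$, then each leaf in $A_x$ belongs to no set $A_y$ with $y$ above $x$.
Otherwise each leaf in $B_x$ belongs to no set $B_y$ with $y$ above $x$.
For each leaf, each of these two events happens at only one node $x$.
Hence $\sum_x\min\{|A_x|,|B_x|\}\le2L$.
Every leaf is below $2h+1$ nodes, itself included, so $\sum_x\max\{|A_x|,|B_x|\}\le(2h+1)L$.
The Cauchy--Schwarz inequality gives the bound.
\qed
\end{proof}

\begin{lemma}\label{l:up}
$\tc_T(D)\le4^hL\,(1+16\sqrt{4h+2})$.
\end{lemma}
\begin{proof}
Consider internally disjoint directed paths from a terminal $u$ to a terminal $v$.
At most $|T|$ of them pass through another terminal.
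The interior of any other path is a directed path in $F$ from a leaf to a leaf.
If $x$ is its highest node, then $u$ has a neighbor in $A_x$ and $v$ has a neighbor in $B_x$.
Distinct paths have distinct highest nodes.

The number of terminals with a neighbor in a given set of $a$ leaves is at most
$$\sum_{j=1}^h2^{h-j}\min\{a,4^j\}\le4\cdot2^h\sqrt a ,$$
as we see by splitting the sum at $2^j=\sqrt a$.
Summing over all $u,v$, we obtain
$$\tc_T(D)\le|T|^3+16\cdot4^h\sum_x\sqrt{|A_x||B_x|} .$$
Now apply Lemma~\ref{l:tree}.
\qed
\end{proof}

By Lemmas \ref{l:low} and \ref{l:up}, $\tc_T(D)/\tc_T(G)=O(1/\sqrt h)$.
Since $h=\Theta(\log n)$, this establishes Theorem~\ref{t:sub}.

\section{Conclusions and open problems}

We showed that a constant fraction of the average node-connectivity of any graph can be kept by an orientation found in polynomial time, which answers the question of \cite{CDGMO}.
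We also showed that the corresponding statement for a terminal subset is false.

The best constant in Theorem~\ref{t:main} remains to be determined.
Trees show that it is at most $2/9$ \cite{HeO}, and we know of no worse example.

Theorem~\ref{t:sub} compares orientations with the undirected graph, so it is not a hardness result.
We do not know whether {\sf Subset Connectivity Orientation} admits a constant approximation ratio.
Theorem~\ref{t:sub} also excludes any guarantee of the form $\kappa_D(u,v)\ge c\,\kappa_G(u,v)-O(1)$ for all pairs.
It leaves open whether some unbounded function $g$, independent of $n$, allows $\kappa_D(u,v)\ge g(\kappa_G(u,v))$ for all pairs simultaneously.

\end{document}
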